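\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}

\begin{document}
\title[Distinguished varieties in the tetrablock]
{Distinguished varieties in the tetrablock and representing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pal's theorem that the distinguished
varieties in the tetrablock $\E$ are one-dimensional and have the form
\[
\{(x_1,x_2,x_3)\in\E \,:\,
(x_1,x_2)\in\sigma_T(A_1^*+x_3A_2,\,A_2^*+x_3A_1)\}
\]
for commuting matrices $A_1,A_2$ with $[A_1^*,A_1]=[A_2^*,A_2]$ and
$\|A_1^*+A_2z\|_{\infty,\T}\leq 1$. For each irreducible component, the
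matrices come from a representing measure for a single point, supplied
by the Hahn--Banach theorem. The proof needs no desingularization, no
dense family of point evaluations and no model theorem for
$\E$-isometries.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent Abouhajar, White and Young \cite{awy} introduced the
tetrablock in their work on $\mu$-synthesis. It is the bounded domain
\[
\E=\{x\in\C^3 \,:\, 1-zx_1-wx_2+zwx_3\neq 0 \text{ for all }
|z|\leq 1,\ |w|\leq 1\}.
\]
Write $\partial\E$ for its topological boundary and $b\E$ for its
distinguished boundary. All that we need to know about these sets is
contained in the following result of \cite{awy}.

\begin{thm}\label{thm:E}
The points of $\E$ are exactly the points
\[
(\beta_1+\bar\beta_2x_3,\ \beta_2+\bar\beta_1x_3,\ x_3)
\quad\text{with } |\beta_1|+|\beta_2|<1 \text{ and } |x_3|<1 .
\]
Moreover,
\[
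b\E=\{x\in\overline{\E}: |x_3|=1\}
=\{x\in\C^3 : x_1=\bar x_2x_3,\ |x_3|=1,\ |x_2|\leq 1\}.
\]
\end{thm}

By a \textit{variety} we mean the common zero set in $\C^3$ of a family
of polynomials. It may be reducible. Topological terms refer to the
Euclidean topology.

\begin{defn}
A \textit{distinguished variety} in $\E$ is a non-empty set
$\Omega=V\cap\E$ without isolated points, where $V$ is a variety and
$\overline{\Omega}\cap\partial\E\subseteq b\E$.
\end{defn}

The exclusion of isolated points is tacit in \cite{pal}, where these
sets are taken from the outset to have dimension one or two. It cannot
be dropped: a single point satisfies the boundary condition vacuously,
whereas the sets \eqref{eq:rep} below never have isolated points
(Lemma \ref{lem:Z}).

We call a pair $(A_1,A_2)$ of square matrices of the same positive
order \textit{admissible} if $[A_1,A_2]=0$ and
$[A_1^*,A_1]=[A_2^*,A_2]$. The first main result of Pal
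\cite[Theorem 4.5]{pal} concerns the sets
\begin{equation}\label{eq:rep}
\Omega=\{x\in\E \,:\,
(x_1,x_2)\in\sigma_T(A_1^*+x_3A_2,\,A_2^*+x_3A_1)\},
\end{equation}
where $(A_1,A_2)$ is admissible and $\sigma_T$ is the Taylor joint
spectrum. Let $\|\cdot\|_{\infty,\T}$ denote the supremum norm on the
unit circle $\T$. The result says that \eqref{eq:rep} is a
distinguished variety when $\|A_1^*+A_2z\|_{\infty,\T}<1$, and that
every distinguished variety is one-dimensional and of this form with
$\|A_1^*+A_2z\|_{\infty,\T}\leq1$. Our aim is to give a short proof of
this theorem, which is Theorem \ref{thm:main} below.\\

The difficulty lies in producing the matrices. The proof in \cite{pal}
follows Agler and McCarthy \cite{AM}, who treated the bidisc. The curve
is desingularized, and function theory on the resulting Riemann surface
gives a boundary measure $\mu$ such that every point of $\Omega$ is a
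bounded point evaluation for $H^2(\mu)$ and the evaluation kernels span
a dense subspace. The coordinate multipliers are then shown to form a
pure $\E$-isometry. A model theorem is applied to this triple, and its
joint eigenvalues are matched with $\Omega$ through the polynomial
hull. The same kind of measure is used for the symmetrized bidisc in
\cite{PS}, and in later work such as \cite{BKS,GMPP}. For the bidisc,
Knese \cite{Knese} found another proof, which rests on a sums of
squares formula for polynomials in two variables with no zeros there.

Our observation is that almost nothing is required of the measure. Take
one irreducible curve $C$ at a time, and let $\mu$ be any measure on
$C\cap b\E$ for which multiplication by $x_3$ on $H^2(\mu)$ is not
onto. The cokernel of this operator carries two matrix pencils whose
joint eigenvalues satisfy the equations of $C$. These eigenvalues form
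an infinite subvariety of $C$, so they fill all of $C$. Thus the
inclusion for which the point evaluations were needed comes for free.
Any representing measure for one point of $C\cap\E$ will serve as
$\mu$.

Several ingredients are borrowed. Passing to the multipliers on a
boundary $H^2$ space, and bounding the cokernel by means of the
defining equations, goes back to \cite{AM}. Identity \eqref{eq:key} is
the computation that underlies the model of Berger, Coburn and Lebow
\cite{BCL} and the model for pure $\E$-isometries used in \cite{pal}.
The use of slices to bound the dimension and the eigenvector argument
for the direct half of the theorem are from \cite{pal}; see also
\cite{pal2}. Hardy spaces of representing measures are a classical tool
in uniform algebras \cite{Gamelin}, and commuting isometries are
studied through their annihilating polynomials in \cite{AKM,Timko}.\\

Section 2 collects the textbook facts that we use and proves two small
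lemmas. Section 3 contains the proof of the theorem. Section 4, which
that proof does not use, gives a brief account of the von Neumann
inequality of \cite{pal} and corrects a conjugation in its statement.

\section{Joint eigenvalues and preliminary results about varieties}

\subsection{Varieties}
Every variety is the union of finitely many irreducible components. We
use three further standard facts; see \cite[Chapter I]{Shaf},
\cite[Chapter 5, \S3]{CLO} and \cite{Chirka}, respectively.
\begin{itemize}
\item[(V1)] If a polynomial $f$ is not identically zero on an
irreducible variety $C$, then each irreducible component of
$C\cap\{f=0\}$ has dimension $\dim C-1$. In particular, a proper
subvariety of an irreducible curve is finite.
\item[(V2)] An ideal of $\C[x_1,x_2,x_3]$ with finitely many zeros has
finite codimension as a vector subspace.
\item[(V3)] (Maximum principle.) If a polynomial $p$ is not constant on
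an irreducible variety $Y$, then $|p|$ has no local maximum on $Y$.
\end{itemize}

\begin{lem}\label{lem:max}
Let $Y$ be an irreducible variety of positive dimension and let
$y\in Y\cap\E$. Then $K=\overline{Y\cap\E}\cap\partial\E$ is non-empty,
and $|p(y)|\leq\max_K|p|$ for every polynomial $p$.
\end{lem}

\begin{proof}
If $p$ is not constant on $Y$, then by (V3) the maximum of $|p|$ over
the compact set $\overline{Y\cap\E}$ is attained on $K$. This applies
to some coordinate function, so $K\neq\emptyset$. For $p$ constant on
$Y$ the inequality is now trivial.
\end{proof}

\subsection{Joint eigenvalues}
Two commuting matrices can be made upper triangular by one unitary
conjugation. Their Taylor joint spectrum is the set of their joint
eigenvalues, and it is also the set of pairs of corresponding diagonal
entries in any common triangular form; see \cite{Curto}.

For square matrices $A_1,A_2$ of order $n$, put
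\[
\varphi(z)=A_1^*+zA_2,\qquad \psi(z)=A_2^*+zA_1 .
\]
Then
\[
[\varphi(z),\psi(z)]=[A_2,A_1]^*
+z\bigl([A_1^*,A_1]-[A_2^*,A_2]\bigr)+z^2[A_2,A_1].
\]
So $(A_1,A_2)$ is admissible if and only if $\varphi(z)$ and $\psi(z)$
commute for all $z\in\C$. In that case we define
\[
Z(A_1,A_2)=\{x\in\C^3 \,:\,
(x_1,x_2)\in\sigma_T(\varphi(x_3),\psi(x_3))\}.
\]

\begin{lem}\label{lem:Z}
For an admissible pair, $Z=Z(A_1,A_2)$ is a variety that meets every
plane $\{x_3=c\}$ in a finite non-empty set. It has no isolated points,
and all its irreducible components are curves.
\end{lem}

\begin{proof}
The set $Z$ is defined by the vanishing of the $n\times n$ minors of
\[
\begin{pmatrix}\varphi(x_3)-x_1I\\ \psi(x_3)-x_2I\end{pmatrix},
\]
and each commuting pair $(\varphi(c),\psi(c))$ has between $1$ and $n$
joint eigenvalues. By (V1), no component of $Z$ has dimension greater
than one.

To exclude isolated points we argue as in \cite[\S2.3]{DKS}. Let
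$x\in Z$, let $z_k\to x_3$ with $z_k\neq x_3$, and choose unitaries
$U_k$ that triangularize $(\varphi(z_k),\psi(z_k))$. Along a
subsequence, $U_k$ converges to a unitary that triangularizes
$(\varphi(x_3),\psi(x_3))$, and the diagonal entries converge too.
Hence $x$ is a limit of points of $Z$ with third coordinates $z_k$.
\end{proof}

\section{Representing a distinguished variety by matrix pencils}

\noindent We begin with the irreducible case.

\begin{prop}\label{prop:irr}
Let $C$ be an irreducible variety of positive dimension that meets
$\E$, and suppose that $K=\overline{C\cap\E}\cap\partial\E$ is
contained in $b\E$. Then $C$ is a curve, and $C=Z(A_1,A_2)$ for an
admissible pair with $\|A_1^*+A_2z\|_{\infty,\T}\leq1$.
\end{prop}

\begin{proof}
Fix $y\in C\cap\E$, so that $|y_3|<1$. Let $I(C)$ be the ideal of
polynomials that vanish on $C$.

\medskip
\noindent\textbf{Step 1.} \textit{The dimension.}
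Let $Y$ be an irreducible component of $C\cap\{x_3=y_3\}$ containing
$y$. If $\dim Y>0$, then Lemma \ref{lem:max} gives a point of $K$ with
third coordinate $y_3$. This is impossible, because $|x_3|=1$ on $K$.
So $Y$ is a point. It follows that $x_3$ is not constant on $C$, and
(V1) shows that $\dim C=1$ and that $C\cap\{x_3=0\}$ is finite.

\medskip
\noindent\textbf{Step 2.} \textit{The space.}
By Lemma \ref{lem:max}, $p|_K\mapsto p(y)$ is a well-defined functional
of norm one that sends $1$ to $1$. The Hahn--Banach and Riesz theorems
give a probability measure $\mu$ on $K$ with $\int p\,d\mu=p(y)$ for
all polynomials $p$. Let $H^2(\mu)$ be the closure of the polynomials
in $L^2(\mu)$, and let $S_j$ be multiplication by $x_j$ on $H^2(\mu)$.
On $b\E$ we have $|x_3|=1$, $|x_1|\leq1$, $\bar x_3x_1=\bar x_2$ and
$\bar x_3x_2=\bar x_1$. Therefore $S_3$ is an isometry, $\|S_1\|\leq1$
and
\begin{equation}\label{eq:rel}
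S_3^*S_1=S_2^*,\qquad S_3^*S_2=S_1^* .
\end{equation}
Put $W=\ker S_3^*$, and let $P=I-S_3S_3^*$ be the orthogonal projection
onto $W$.

The space $W$ is not zero. Indeed,
$\langle S_3p,1\rangle=y_3p(y)=y_3\langle p,1\rangle$ for all
polynomials $p$. So $S_3^*1=\bar y_31$, and $S_3$ is not unitary since
$|y_3|<1$.

The space $W$ is finite-dimensional. Indeed, the linear map
$p\mapsto Pp$ from the polynomials to $W$ has dense range. It vanishes
on the ideal $I(C)+(x_3)$, which has finite codimension by Step 1 and
(V2).

\medskip
\noindent\textbf{Step 3.} \textit{The matrices.}
Since $S_1^*$ and $S_2^*$ commute with $S_3^*$, they leave $W$
invariant. Put $A_j=S_j^*|_W$ for $j=1,2$, so that $A_j^*=PS_j|_W$.
Apply $I=P+S_3S_3^*$ to $S_1w$ and $S_2w$ and use \eqref{eq:rel}. This
gives
\begin{equation}\label{eq:key}
S_1w=A_1^*w+S_3A_2w,\qquad S_2w=A_2^*w+S_3A_1w \qquad (w\in W).
\end{equation}
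For a $W$-valued polynomial $f(z)=\sum_k z^kw_k$, put
$Jf=\sum_k S_3^kw_k$. The spaces $S_3^kW$ are mutually orthogonal, so
$J$ is isometric for the norm of the vector-valued Hardy space
$H^2(W)$. By \eqref{eq:key},
\begin{equation}\label{eq:J}
S_1Jf=J(\varphi f),\qquad S_2Jf=J(\psi f),\qquad S_3Jf=J(zf).
\end{equation}
As $S_1S_2=S_2S_1$ and $J$ is injective, we get
$\varphi\psi=\psi\varphi$. Thus $(A_1,A_2)$ is admissible. As
$\|S_1\|\leq1$, multiplication by $\varphi$ is a contraction on
$H^2(W)$, which means that $\|\varphi\|_{\infty,\T}\leq1$.

\medskip
\noindent\textbf{Step 4.} \textit{The curve.}
Let $p\in I(C)$. Then $p(S_1,S_2,S_3)=0$, because $K\subseteq C$. By
\eqref{eq:J}, $p(\varphi(z),\psi(z),zI)=0$ for all $z\in\C$. Applying
this to joint eigenvectors, we see that $p$ vanishes on $Z(A_1,A_2)$.
Hence $Z(A_1,A_2)\subseteq C$. But $Z(A_1,A_2)$ is an infinite variety
by Lemma \ref{lem:Z}, and $C$ is an irreducible curve. So the two are
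equal.
\end{proof}

We can now prove Pal's theorem.

\begin{thm}\label{thm:main}
If $(A_1,A_2)$ is admissible and $\|A_1^*+A_2z\|_{\infty,\T}<1$, then
the set \eqref{eq:rep} is a one-dimensional distinguished variety in
$\E$. Conversely, each distinguished variety in $\E$ has dimension one
and equals the set \eqref{eq:rep} for some admissible pair with
$\|A_1^*+A_2z\|_{\infty,\T}\leq1$.
\end{thm}

\begin{proof}
For the first assertion, let $x\in Z=Z(A_1,A_2)$, let $v$ be a
corresponding unit joint eigenvector, and put
$\beta_j=\langle A_j^*v,v\rangle$. Then
\begin{equation}\label{eq:beta}
x_1=\beta_1+\bar\beta_2x_3,\qquad x_2=\beta_2+\bar\beta_1x_3,
\end{equation}
and
\[
|\beta_1|+|\beta_2|=\max_{z\in\T}|\langle(A_1^*+zA_2)v,v\rangle|<1 .
\]
Theorem \ref{thm:E} now shows that $\Omega=Z\cap\E$ equals
$Z\cap\{|x_3|<1\}$. By Lemma \ref{lem:Z}, this set is non-empty and
one-dimensional and has no isolated points. A point of
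$\overline\Omega\cap\partial\E$ lies in $Z\setminus\Omega$, so it has
$|x_3|=1$ and belongs to $b\E$.

For the converse, let $\Omega=V\cap\E$ be a distinguished variety, and
let $C_1,\dots,C_m$ be the irreducible components of $V$ that meet
$\E$. None of them is a point, since such a point would be isolated in
$\Omega$. Since $C_i\cap\E\subseteq\Omega$, Proposition \ref{prop:irr}
applies to each $C_i$. Thus $C_i$ is a curve, equal to
$Z(A_1^{(i)},A_2^{(i)})$ for an admissible pair that satisfies the norm
bound. The direct sums $A_j=\bigoplus_iA_j^{(i)}$ form an admissible
pair that satisfies the same bound, and
$Z(A_1,A_2)=C_1\cup\dots\cup C_m$. Intersecting with $\E$ gives
\eqref{eq:rep}.
\end{proof}

If isolated points are allowed in $\Omega$, the same proof represents
$\Omega$ with those finitely many points removed. The following example
illustrates the construction.

\begin{eg}
Let $C=\{(t,t,t^2):t\in\C\}$, whose part in $\E$ is given by $|t|<1$.
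For $y=0$ we may take $\mu$ to be normalized arc length on $|t|=1$.
Then $W$ has the orthonormal basis $1,t$, and
\[
A_1=A_2=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\varphi(z)=\psi(z)=\begin{pmatrix}0&z\\1&0\end{pmatrix}.
\]
Here $\|\varphi\|_{\infty,\T}=1$. No representation of $C\cap\E$ has
smaller norm, because $(1,1,1)$ lies in the closure of this set.
\end{eg}

\section{The accompanying von Neumann inequality}

\noindent For completeness we include the inequality of
\cite[Theorem 6.1]{pal}. The argument is in substance the one given
there, written so as to avoid the structure theory of $\E$-isometries.
We write $\omega$ for the numerical radius and $\bar x$ for
$(\bar x_1,\bar x_2,\bar x_3)$.

\begin{thm}\label{thm:VN}
Let $T_1,T_2,T_3$ be commuting operators on a non-zero Hilbert space,
with $\|T_3\|\leq1$ and $T_3^k\to0$ strongly. Suppose that
$D=(I-T_3^*T_3)^{1/2}$ has finite-dimensional range $\mathcal D$, and
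that
\[
T_1-T_2^*T_3=DA_1D,\qquad T_2-T_1^*T_3=DA_2D
\]
for an admissible pair on $\mathcal D$ with $\omega(A_1+zA_2)\leq1$ for
all $z\in\T$. Then for every matrix-valued polynomial $p$,
\[
\|p(T_1,T_2,T_3)\|\leq
\max\{\|p(\bar x)\| : x\in Z(A_1,A_2)\cap b\E\}.
\]
If $\omega(A_1+zA_2)<1$ for all $z\in\T$, then $Z(A_1,A_2)\cap\E$ is a
distinguished variety.
\end{thm}

When $\overline\E$ is a spectral set for the triple, the two equations
have unique solutions, and these satisfy $\omega(A_1+zA_2)\leq1$
\cite[Theorem 3.5]{B}. So the setting of \cite{pal} is covered. The
conjugation is absent from the statement in \cite{pal}, but it is
needed. For the scalars $(T_1,T_2,T_3)=(i/2,0,0)$ we have $A_1=i/2$ and
$A_2=0$, and $p=x_1+i/2$ vanishes on $Z(A_1,A_2)$ although
$p(T_1,T_2,T_3)=i$.

\begin{proof}
We have
\[
DT_1=A_1D+A_2^*DT_3,\qquad DT_2=A_2D+A_1^*DT_3 .
\]
To check this, multiply on the left by $D$, which is injective on
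$\mathcal D$, and substitute the two given equations. It follows that
the isometry $h\mapsto\sum_{k\geq0}z^kDT_3^kh$ into $H^2(\mathcal D)$
intertwines $T_1,T_2,T_3$ with the adjoints of multiplication by
$\varphi,\psi,z$. Hence
\[
\|p(T_1,T_2,T_3)\|\leq
\max_{z\in\T}\|p(\varphi(z)^*,\psi(z)^*,\bar zI)\| .
\]
For $z\in\T$, the commuting matrices $\varphi(z)=z\psi(z)^*$ and
$\psi(z)$ are normal. So the right side is the maximum of
$\|p(\bar x)\|$ over the points $x\in Z(A_1,A_2)$ with $|x_3|=1$. In
\eqref{eq:beta} we have
$|\beta_1|+|\beta_2|\leq\max_{z\in\T}\omega(A_1+zA_2)\leq1$, so these
points lie in $b\E$ by Theorem \ref{thm:E}. If the bound on $\omega$ is
strict, then $|\beta_1|+|\beta_2|<1$, and the first part of the proof
of Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
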